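\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cc}{\mathsf c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bol}{bol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Eigenvalue gaps from finitely many periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bunched H\"older cocycle over a subshift of finite type, we prove that the orbits of period at most $N$ determine the rate of domination up to an error $N^{-1/\kappa}$, where $\kappa$ depends only on the dimension. This gives a finite criterion for dominated splittings and shows that the rate is log-H\"older continuous. The exponent $\kappa$ must tend to infinity with the dimension. We prove an analogous criterion for Anosov representations of hyperbolic groups, and answer a question of Kassel and Potrie on semigroups.
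\end{abstract}

\maketitle

\section{Introduction}

A uniform gap between two eigenvalues along \emph{all} periodic orbits is known, in several settings, to force a dominated splitting. We show that orbits of polynomially bounded period already suffice, with no assumption on the algebraic hull of the matrices. We treat in turn linear cocycles, word hyperbolic groups, and semigroups.

\subsection{Dominated splittings from finite periodic data}

Let $X$ be a one-sided or two-sided subshift of finite type, given by allowed transitions between letters, and let $\sigma$ be the shift. For $0<\theta<1$ we use the distance $\dist(x,y)=\theta^{\min\{|k|\,:\,x_k\neq y_k\}}$, and write $\|f\|_\theta$ for the supremum norm of $f$ plus its Lipschitz constant. Any H\"older exponent can be absorbed into $\theta$. For $\Phi:X\to\GL(d,\RR)$ we set $\Phi^{(n)}(x)=\Phi(\sigma^{n-1}x)\cdots\Phi(x)$. We write $\bol(g)=\|g\|\,\|g^{-1}\|$.

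\begin{defi}\label{def:size}
Let $R\geq2$. The cocycle $\Phi$ is \emph{$R$-bunched} if
\begin{enumerate}[(a)]
\item any letter leads to any letter by a path of length between $1$ and $R$;
\item $\|\Phi\|_\theta\leq e^R$ and $\|\Phi^{-1}\|_\theta\leq e^R$;
\item $\bol(\Phi^{(n)}(x))^a\,\theta^n\leq e^{R-n/R}$ for all $x\in X$ and $n\geq0$, where $a=1$ if $X$ is one-sided and $a=3$ if $X$ is two-sided.
\end{enumerate}
\end{defi}

These conditions become weaker as $R$ grows. Over a transitive subshift, they hold for some $R$ for all locally constant cocycles (with $\theta$ small), all one-sided fiber-bunched cocycles, and all two-sided strongly bunched cocycles in the sense of \cite{BGa,Ba}.

Fix $1\leq i<d$. Let $\alpha_i(g)$ be the logarithm of the ratio of the $i$-th and $(i+1)$-th singular values of $g$, and $\ell_i(g)$ the same quantity for the moduli of the eigenvalues. We compare
\[
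\cc(\Phi)=\liminf_{n\to\infty}\ \min_{x\in X}\frac{\alpha_i(\Phi^{(n)}(x))}{n}
\qquad\text{and}\qquad
\cc_N(\Phi)=\min_{\substack{1\leq n\leq N\\ \sigma^np=p}}\frac{\ell_i(\Phi^{(n)}(p))}{n}.
\]
By Bochi--Gourmelon \cite{BGo}, the cocycle has a dominated splitting of index $i$ if and only if $\cc(\Phi)>0$. The number $\cc_N(\Phi)$ is the least $i$-th gap of Lyapunov exponents among orbits of period at most $N$. Clearly $\cc(\Phi)\leq\cc_N(\Phi)$.

\begin{thm}\label{thm:main}
For every $d\geq2$ there is an integer $\kappa=\kappa(d)$ with the following property. For every $R\geq 2$, every subshift of finite type $X$, and every $R$-bunched cocycle $\Phi:X\to\GL(d,\RR)$,
\begin{equation}\label{eq:main}
\alpha_i(\Phi^{(n)}(x))\geq\Big(\cc_{R^\kappa}(\Phi)-\frac1R\Big)\,n-R^\kappa
\qquad\text{for all }x\in X,\ n\geq0.
\end{equation}
In particular, for all $N\geq R^\kappa$,
\begin{equation}\label{eq:rate}
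\cc(\Phi)\leq\cc_N(\Phi)\leq\cc(\Phi)+N^{-1/\kappa},
\end{equation}
and $\Phi$ has a dominated splitting of index $i$ if and only if $\cc_N(\Phi)>N^{-1/\kappa}$ for some $N\geq R^\kappa$.
\end{thm}

The bounds do not depend on the size of the alphabet. Their uniformity in $\Phi$ has the following consequences, which hold up to and across the boundary of the set of dominated cocycles.

\begin{cor}\label{cor:cont}
If $\Phi,\Phi':X\to\GL(d,\RR)$ are $R$-bunched and $\sup\|\Phi-\Phi'\|\leq\delta\leq1/2$, then
\[
|\cc(\Phi)-\cc(\Phi')|\leq C(d,R)\,|\log\delta|^{-1/\kappa}.
\]
Moreover, for each $d$ there is an algorithm computing $\cc(\Phi)$ to any prescribed accuracy for locally constant cocycles with rational entries over transitive subshifts of finite type.
\end{cor}

The function $\cc$ is not H\"older continuous, even for $d=2$ (Remark~\ref{rem:log}). Its continuity contrasts with the behavior of the lower spectral radius, another infimum over products, which can be discontinuous \cite{BM}.

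For the joint spectral radius, Bochi's inequality \cite{Bo} gives an error $O(1/N)$ in every dimension. Gaps behave differently.

\begin{thm}\label{thm:sharp}
Let $k\geq1$ and $i=1$. There are a subshift of finite type $X$ and $R\geq2$ such that, for every large $N$, some locally constant $R$-bunched cocycle $\Phi:X\to\GL(2^k,\RR)$ satisfies
\[
\cc(\Phi)=0\qquad\text{and}\qquad\cc_N(\Phi)\geq\tfrac1{80}\,N^{-1/k}.
\]
In particular, $\kappa(2^k)\geq k$.
\end{thm}

Letting $N\to\infty$ in \eqref{eq:rate} shows that a uniform gap on all periodic orbits implies domination. This was proved by Kassel--Potrie \cite{KP} for locally constant cocycles, and recently by Backes \cite{Ba} for strongly bunched ones. It is also known for fiber-bunched cocycles that are two-dimensional \cite{Ve} or typical \cite{Pa}, and for H\"older cocycles with nearly constant periodic data \cite{DG}. It fails for general H\"older cocycles \cite{Ve}. All these criteria use every periodic orbit.

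We keep the outline of \cite{KP}: semisimplify, close orbit segments, and conclude by stability. There the closing step rests on results of Abels--Margulis--Soifer \cite{AMS} and Benoist \cite{Be}, whose constants can blow up near cocycles with a smaller algebraic hull. Theorem~\ref{thm:sharp} shows that such degenerations do affect the answer. Our main new tool is a Tannakian category of cocycles in which errors smaller than $\exp(-R^j)$ for all $j$ are discarded. Semisimplifying in this category deals with all almost invariant subbundles at once.

The method has two limitations. It gives no explicit value of $\kappa(d)$, and over two-sided shifts it needs $a=3$ in Definition~\ref{def:size}; we do not prove Theorem~\ref{thm:main} there for $a=1$.

\subsection{A finite eigenvalue criterion for Anosov representations}

Let $\Gamma$ be a nonelementary word hyperbolic group with a finite symmetric generating set $F$, word length $|\cdot|$, and stable length $|\gamma|_\infty=\lim_n|\gamma^n|/n$. By \cite{KLP1,BPS}, a representation $\rho:\Gamma\to\GL(d,\RR)$ is $P_i$-Anosov if and only if there are $c,c'>0$ with
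\begin{equation}\label{eq:anosov}
\alpha_i(\rho(\gamma))\geq c\,|\gamma|-c'\qquad\text{for all }\gamma.
\end{equation}
Let $\cc_N(\rho)$ be the minimum of $\ell_i(\rho(\gamma))/|\gamma|_\infty$ over the elements of infinite order with $|\gamma|\leq N$.

\begin{thm}\label{thm:groups}
There are $\kappa=\kappa(d)$ and $R_0=R_0(d,\Gamma,F)$ such that, for every $R\geq R_0$ and every $\rho:\Gamma\to\GL(d,\RR)$ with $\max_{f\in F}\|\rho(f)\|\leq e^R$,
\[
\alpha_i(\rho(\gamma))\geq\Big(\cc_{R^\kappa}(\rho)-\frac1R\Big)\,|\gamma|-R^\kappa
\qquad\text{for all }\gamma\in\Gamma.
\]
In particular, $\rho$ is $P_i$-Anosov if and only if $\cc_N(\rho)>N^{-1/\kappa}$ for some $N\geq R^\kappa$.
\end{thm}

The case $N=\infty$ is \cite[Prop.\,1.2]{KP}. Finite certificates for the Anosov property go back to Kapovich--Leeb--Porti \cite{KLP2} and were made explicit by Riestenberg \cite{Ri}. They use the geometry of an orbit in the symmetric space. Theorem~\ref{thm:groups} uses only eigenvalues and a bound on the generators.

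\subsection{Anosov representations of semigroups}

Following \cite{KP}, a homomorphism $\rho$ from a finitely generated semigroup $\Lambda$ to $\GL(d,\RR)$ is called \emph{$P_i$-Anosov} if it satisfies \eqref{eq:anosov}. Kassel and Potrie proved openness and an eigenvalue characterization under two conditions on $\Lambda$, called (D) and (U) and recalled in Section~\ref{sec:semigroups}. They asked whether both conditions follow from the existence of an Anosov representation \cite[\S\,5.7]{KP}, and showed that they do for completely simple semigroups.

\begin{thm}\label{thm:semigroups}
Let $\Lambda$ be an infinite, finitely generated semigroup.
\begin{enumerate}
\item The $P_i$-Anosov homomorphisms are open in $\Hom(\Lambda,\GL(d,\RR))$.
\item If $\Lambda$ has an Anosov representation, then it has properties \textup{(D)} and \textup{(U)}.
\item A homomorphism $\rho$ is $P_i$-Anosov if and only if $\Lambda$ has property \textup{(U)} and there is $c>0$ with $\ell_i(\rho(\gamma))\geq c\,|\gamma|_\infty$ for all $\gamma\in\Lambda$.
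\end{enumerate}
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains estimates on matrix products and the asymptotic language used afterwards. Section~\ref{sec:cocycles} proves the results on cocycles. Groups and semigroups are treated in Sections \ref{sec:groups} and~\ref{sec:semigroups}, and other target groups in Section~\ref{sec:reductive}.

\section{Preliminaries}\label{sec:prelim}

From now on matrices may be complex. Norms are Euclidean operator norms, and $\varrho(g)$ is the spectral radius of $g$.

\subsection{Singular values and eigenvalues}

We write $\alpha=\alpha_1$. Then $\alpha_i(g)=\alpha(\wedge^ig)$, and
\begin{equation}\label{eq:wedge}
\begin{aligned}
\alpha_i(g)&=2\log\|{\wedge^i}g\|-\log\|{\wedge^2}{\wedge^i}g\|,\\
\ell_i(g)&=2\log\varrho({\wedge^i}g)-\log\varrho({\wedge^2}{\wedge^i}g).
\end{aligned}
\end{equation}
Multiplying $g$ on either side by $h$ changes $\alpha_i(g)$ by at most $\log\bol(h)$.

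\subsection{A local-to-global principle}

The next two statements are variants of the avalanche principle \cite{GS} and of results in \cite{BGo,KLP2}. We give proofs because we need polynomial bounds. Let $M,T\geq1$, and let $g_1,\dots,g_n$ be matrices with $\|g_j^{\pm1}\|\leq e^M$. Put $g_{a,b}=g_b\cdots g_{a+1}$ for $0\leq a\leq b\leq n$.

\begin{lem}\label{lem:additive}
Let $\eta>0$. Suppose $\alpha(g_{a,b})\geq\eta(b-a)-T$ whenever $b-a<n$. Then
\[
\|g_{0,n}\|\geq e^{-D}\,\|g_{l,n}\|\,\|g_{0,l}\|\qquad\text{for all }0\leq l\leq n,
\]
where $D=D(M,T,\eta)$ is bounded by a universal polynomial in $M,T,1/\eta$.
\end{lem}

\begin{proof}
Write a matrix $g$ as $\|g\|(uv^*+E)$, with $u,v$ unit vectors and $\|E\|=e^{-\alpha(g)}$. If $\|f^{\pm1}\|,\|h^{\pm1}\|\leq e^M$, then $\|fgh\|$ equals $\|g\|\,\|fu\|\,\|h^*v\|$ up to a relative error of at most $e^{4M-\alpha(g)}$. When this error is at most $1/2$, we get
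\begin{equation}\label{eq:mixed}
\big|\log\|fgh\|-\log\|fg\|-\log\|gh\|+\log\|g\|\big|\leq6e^{4M-\alpha(g)}.
\end{equation}
Let $m\geq1$ be the least integer with $\sum_{j\geq m}6(j+1)e^{4M+T-\eta j}\leq1$, and let $D=2Mm+1$. The assertion is immediate if $n-l\leq m$. Otherwise, apply \eqref{eq:mixed} to $(f,g,h)=(g_{b+1},g_{a,b},g_a)$ and sum over $1\leq a\leq l$ and $l+m\leq b<n$. The sum telescopes to
\[
\big|\log\|g_{0,n}\|-\log\|g_{l,n}\|-\log\|g_{0,l+m}\|+\log\|g_{l,l+m}\|\big|\leq1.
\]
It remains to use $\|g_{0,l+m}\|\geq e^{-Mm}\|g_{0,l}\|$ and $\|g_{l,l+m}\|\leq e^{Mm}$.
\end{proof}

\begin{prop}\label{prop:local}
For $\varepsilon>0$ there is $L=L(M,T,\varepsilon)$, bounded by a universal polynomial in $M,T,1/\varepsilon$, with the following property. If $c\in\RR$ and $\alpha(g_{a,b})\geq c(b-a)-T$ whenever $b-a\leq L$, then $\alpha(g_{a,b})\geq(c-\varepsilon)(b-a)-T$ for all $a\leq b$.
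\end{prop}

\begin{proof}
Since $\alpha\geq0$, we may assume $c>\varepsilon$. Let $D=D(M,T,\varepsilon/2)$ and $L=\lceil2(T+2D)/\varepsilon\rceil$. We prove the conclusion with slope $c'=c-\varepsilon/2$, by induction on the length. For a product of length $n>L$, the induction hypothesis allows us to apply Lemma~\ref{lem:additive}. By \eqref{eq:wedge} and submultiplicativity of $\|{\wedge^2}\cdot\|$,
\[
\alpha(g_{0,n})\geq\alpha(g_{0,L})+\alpha(g_{L,n})-2D\geq(cL-T-2D)+c'(n-L)-T\geq c'n-T.\qedhere
\]
\end{proof}

\subsection{Distortion and one-sided reduction}

For an $R$-bunched cocycle, condition (c) forces $\theta\leq e^{-1/R}$. If $\theta<e^{-7R}$, all three conditions remain true when $\theta$ is replaced by $e^{-7R}$. So we always assume
\begin{equation}\label{eq:theta}
e^{-7R}\leq\theta\leq e^{-1/R}.
\end{equation}

\begin{lem}\label{lem:distortion}
Suppose $\Phi$ satisfies \textup{(b)}, and satisfies \textup{(c)} for lengths up to $n$. If $x_k=y_k$ for all $k<n+m$, where $m\geq0$, then $\Phi^{(n)}(y)=u\,\Phi^{(n)}(x)$ with $\|u-1\|\leq e^{12R^3}\theta^m$.
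\end{lem}

\begin{proof}
The matrix $u$ is the product, over $0\leq l<n$, of the conjugates of $\Phi(\sigma^{n-1-l}y)\Phi(\sigma^{n-1-l}x)^{-1}$ by $\Phi^{(l)}(\sigma^{n-l}x)$. The $l$-th factor is within $e^{3R-l/R}\theta^m$ of the identity. Hence
\[
\|u-1\|\leq\theta^m\prod_{l\geq0}(1+e^{3R-l/R})\leq e^{12R^3}\theta^m.\qedhere
\]
\end{proof}

The following reduction by stable holonomies is standard (see \cite{BGa,Ba}); we keep track of the constants.

\begin{lem}\label{lem:onesided}
It suffices to prove Theorem~\ref{thm:main} for one-sided subshifts.
\end{lem}

\begin{proof}
Let $\Phi$ be two-sided and $R$-bunched, and let $C$ denote universal constants. Choose an admissible past for each letter, and let $\bar x$ be obtained from $x$ by giving it the past chosen for $x_0$. Set $h_m(x)=\Phi^{(m)}(\bar x)^{-1}\Phi^{(m)}(x)$. By (b) and (c),
\[
\|h_m^{-1}h_{m+1}-1\|\leq e^{3R}\min(e^{-m/R},\theta^{2m/3}),
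\]
and the same holds with $x$ and $\bar x$ exchanged. Thus $h_m$ converges to some $h$, with $\|h_m^{\pm1}\|\leq e^{12R^3}$ and $\|h-h_m\|\leq e^{CR^3}\theta^{2m/3}$.

If $x_k=y_k$ for all $k<2m$, then Lemma~\ref{lem:distortion}, applied to $(x,y)$ and $(\bar y,\bar x)$, gives
\[
h_m(y)=h_m(x)\,\Phi^{(m)}(x)^{-1}u\,\Phi^{(m)}(x),\qquad\|u-1\|\leq e^{CR^3}\theta^m.
\]
Therefore $\|h(x)-h(y)\|\leq e^{CR^3}\theta^{2m/3}$. The cocycle
\[
\Psi(x)=h(\sigma x)\Phi(x)h(x)^{-1}=\lim_m\Phi^{(m-1)}(\overline{\sigma x})^{-1}\Phi^{(m)}(\bar x)
\]
depends only on $(x_k)_{k\geq0}$. By these estimates it is $CR^3$-bunched as a one-sided cocycle, for the parameter $\theta^{1/3}$. It has the same periodic eigenvalues as $\Phi$, and $|\alpha_i(\Psi^{(n)})-\alpha_i(\Phi^{(n)})|\leq CR^3$. So \eqref{eq:main} for $\Psi$ gives \eqref{eq:main} for $\Phi$, with a larger $\kappa$.
\end{proof}

\subsection{Semisimplicity}

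Let $\kk$ be an algebraically closed field of characteristic zero.

\begin{fact}[Chevalley \cite{Ch}]\label{fact:chevalley}
Tensor products of finite-dimensional semisimple representations of a group over $\kk$ are semisimple.
\end{fact}

\begin{fact}[{\cite[Th.\,2.11]{DM}}]\label{fact:tannaka}
Let $\mathcal T$ be a rigid abelian tensor category whose unit has endomorphism ring $\kk$. Any exact faithful $\kk$-linear tensor functor from $\mathcal T$ to finite-dimensional vector spaces identifies $\mathcal T$ with the category of finite-dimensional representations of an affine group scheme over $\kk$.
\end{fact}

The image of such a group scheme in a representation is a linear algebraic group. So by Fact~\ref{fact:chevalley}, exterior powers of semisimple objects of $\mathcal T$ are semisimple.

\subsection{Moderate and negligible sequences}\label{sec:sequences}

Theorems \ref{thm:main} and \ref{thm:groups} will be proved by studying a sequence of counterexamples. Fix a nonprincipal ultrafilter on the positive integers and a sequence $R=(R_\nu)$ with $R_\nu\geq2$. In such an argument, numbers, points, words and functions are all sequences indexed by $\nu$. We omit the index, and relations between sequences are required to hold for almost all $\nu$ in the sense of the ultrafilter. Sizes of matrices do not depend on $\nu$. A complex number $z$ is
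\begin{itemize}
\item \emph{polynomial} if $|z|\leq R^j$ for some fixed integer $j$;
\item \emph{moderate} if $|z|\leq\exp(R^j)$ for some fixed integer $j$;
\item \emph{negligible} if $|z|\leq\exp(-R^j)$ for each fixed integer $j$.
\end{itemize}
We write $z\approx z'$ if $z-z'$ is negligible, and use the same terms for matrices. A moderate number raised to a polynomial nonnegative power is moderate. A number that is not negligible has a moderate inverse. Hence
\[
\kk=\{\text{moderate numbers}\}/\{\text{negligible numbers}\}
\]
is a field containing $\CC$. It is algebraically closed, since the roots of a monic polynomial with moderate coefficients are moderate. This is a variant of Robinson's asymptotic fields; see \cite{BF} for an earlier use of ultralimits in uniform estimates on joint spectral radii.

\begin{remark}\label{rem:uniform}
(1) If a function is moderate (resp.\ negligible) at every point, then so is its supremum norm. If it is nowhere negligible, then the infimum of its norm is not negligible. Indeed, a point is an arbitrary sequence, so we may choose a nearly extremal point for each $\nu$.

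(2) If two moderate matrices with moderate inverses have the same characteristic polynomial over $\kk$, then their eigenvalues agree up to negligible errors, and so do their values of $\ell_i$.
\end{remark}

The next lemma is a quantitative version of the way one returns from the semisimplification in \cite{GGKW,KP}. Fix a block decomposition of $d\times d$ matrices, and let $g^{ss}$ be the block diagonal part of $g$.

\begin{lem}\label{lem:transfer}
Let $\mathcal L$ be a family of finite strings of matrices, closed under passing to consecutive substrings. Assume that these matrices and their inverses are moderate, and that their entries below the diagonal blocks are negligible. Let $c$ be real and $T$ polynomial, and suppose that
\[
\alpha_i(g_n^{ss}\cdots g_1^{ss})\geq cn-T
\]
for every string in $\mathcal L$ of polynomial length. Then there is a polynomial $T'$ such that $\alpha_i(g_n\cdots g_1)\geq(c-1/R)\,n-T'$ for all strings in $\mathcal L$, of any length.
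\end{lem}

\begin{proof}
We may assume $T\geq1$. Choose a polynomial $M\geq 2$ such that the matrices $(g^{ss})^{\pm1}$ and their $i$-th exterior powers have norm at most $e^{M-1}$. The number $L=L(M,T+1,1/R)$ of Proposition~\ref{prop:local} is polynomial.

Conjugate all matrices by one moderate block scalar matrix with moderate inverse, chosen so that the entries above the diagonal blocks become smaller than $e^{-Q}$, for a polynomial $Q$. The entries below the diagonal blocks remain negligible. If $Q$ is a large multiple of $ML$, the conjugated strings of length $n\leq L$ have products with $\alpha_i\geq cn-T-1$. By Remark~\ref{rem:uniform}, for almost every $\nu$ this holds for all these strings at once. Apply Proposition~\ref{prop:local} to the $i$-th exterior powers. Undoing the conjugation changes $\alpha_i$ by a polynomial amount.
\end{proof}

\section{Periodic orbits and dominated splittings}\label{sec:cocycles}

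Inequality \eqref{eq:rate} follows from \eqref{eq:main} with $N^{1/\kappa}$ in place of $R$. Suppose that no integer $\kappa$ makes \eqref{eq:main} true. By Lemma~\ref{lem:onesided}, for each $\nu$ there is a one-sided $R_\nu$-bunched cocycle $\Phi_\nu$, over some $(X_\nu,\theta_\nu)$, for which \eqref{eq:main} fails with $\kappa=\nu$. We use the language of Section~\ref{sec:sequences} until we reach a contradiction in Section~\ref{sec:endproof}.

Set $c_\nu=\cc_{R_\nu^\nu}(\Phi_\nu)$. Then $0\leq c\leq2R$, and
\begin{equation}\label{eq:periodic}
\ell_i(\Phi^{(n)}(p))\geq cn\qquad\text{whenever $n$ is polynomial and }\sigma^np=p.
\end{equation}

\subsection{A Tannakian category of cocycles}

Call a matrix function $f$ on $X$ \emph{tame} if $\|f\|_\theta$ is moderate. By \eqref{eq:theta}, tameness is preserved by composition with $\sigma$, and by gluing uniformly tame functions along the cylinders of a given polynomial length. Also, a tame function that is not negligible at $x$ is nowhere negligible on some cylinder of polynomial length around $x$.

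The objects of the category $\mathcal T$ are the cocycles $B:X\to\GL(r,\CC)$, $r\geq0$, with $B$ and $B^{-1}$ tame. A morphism from $B$ to $B'$ is a tame matrix function $f$ with
\[
f(\sigma x)B(x)\approx B'(x)f(x)\qquad\text{for all }x,
\]
considered modulo functions that are negligible at every point. Telescoping gives
\begin{equation}\label{eq:morphism}
f(\sigma^nx)B^{(n)}(x)\approx B'^{(n)}(x)f(x)\qquad\text{for polynomial }n.
\end{equation}
If $P^{\pm1}$ are tame, then $P$ is an isomorphism from $B$ to $(P\circ\sigma)BP^{-1}$. We call it a \emph{change of frame}.

\begin{lem}\label{lem:category}
For any point $x$, evaluation at $x$ followed by reduction to $\kk$ is a functor on $\mathcal T$ satisfying the assumptions of Fact~\ref{fact:tannaka}. Moreover, after a change of frame, any object is block upper triangular up to negligible entries, with simple diagonal blocks.
\end{lem}

\begin{proof}
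Let $f:B\to B'$ be a morphism. We first show that the rank of $f(x)$ over $\kk$ does not depend on $x$. A minor that is not negligible at $x$ stays so on a cylinder of polynomial length. By Definition~\ref{def:size}(a), any point $y$ equals $\sigma^nz$ for some $z$ in this cylinder and some polynomial $n$. By \eqref{eq:morphism}, the ranks at $z$ and $y$ agree. So the rank at $y$ is at least the rank at $x$, and by symmetry they are equal.

Let $e$ be this rank. By Remark~\ref{rem:uniform}, the largest modulus of an $e\times e$ minor has a lower bound that is not negligible. So on each cylinder of a suitable polynomial length we can select one minor, with a common lower bound that is not negligible. Gaussian elimination with these minors gives changes of frame after which
\[
f\approx\begin{pmatrix}1_e&0\\0&0\end{pmatrix}.
\]
In the corresponding blocks, $B_{12}\approx0$, $B'_{21}\approx0$ and $B_{11}\approx B'_{11}$. The diagonal blocks have nowhere negligible determinants, so they are objects. Then $B_{22}$ is a kernel of $f$, $B'_{22}$ is a cokernel, and $B_{11}$ is both the image and the coimage. Hence $\mathcal T$ is abelian, and evaluation at $x$ is exact and faithful.

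Pointwise tensor products and inverse transposes make $\mathcal T$ a rigid tensor category, and evaluation respects them. By faithfulness, the endomorphisms of the unit are the constants. The last assertion follows by applying the above normal form to the inclusion of a simple subobject, and repeating with the cokernel.
\end{proof}

\subsection{Detecting sections by traces}

The following lemma replaces the theorem of Abels--Margulis--Soifer. The idea of generating an invariant subbundle from preimages is close to spannability in \cite{BGa}.

\begin{lem}\label{lem:trace}
Let $U$ be a simple object of rank $r$, and let $T$ be polynomial. There is a polynomial $T'$ with the following property. For every point $x$ and every $r\times r$ matrix function $S$ with $\|S\|_\theta\leq e^T$ and $\sup\|S\|\geq e^{-T}$, there are $0\leq m\leq T'$ and $z\in\sigma^{-m}(x)$ such that
\[
\big|\tr\big(U^{(m)}(z)S(z)\big)\big|\geq e^{-T'}.
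\]
\end{lem}

\begin{proof}
Suppose not. For each $\nu$, choose a pair $(x_\nu,S_\nu)$ for which the conclusion fails with $T'_\nu=R_\nu^j$ and $j\leq\nu$ as large as possible. We get a point $x$ and a tame function $S$, not everywhere negligible, such that all the above traces with $m$ polynomial are negligible.

For a point $y$, let $\mathcal E(y)\subset M_r(\kk)$ be the span of the matrices $U^{(m)}(z)S(z)$ with $m$ polynomial and $\sigma^mz=y$. Then $U(y)\mathcal E(y)\subset\mathcal E(\sigma y)$, and the trace vanishes on $\mathcal E(x)$. We claim that $\mathcal E$ is a nonzero subobject of $U^{\oplus r}$.

Choose $y$ at which $e=\dim\mathcal E(y)\geq1$ is maximal. For a word $v$, put $F_v(y')=U^{(|v|)}(vy')S(vy')$ whenever $vy'$ is admissible. There are words $v_1,\dots,v_e$ of polynomial length such that the $F_{v_j}(y)$ form a basis of $\mathcal E(y)$. The $F_{v_j}$ are tame near $y$, so they remain independent over $\kk$ on a cylinder $Z$ of polynomial length. For each letter $a$, choose a word $w_a$, of uniformly polynomial length, such that $w_ay'\in Z$ whenever $y'_0=a$. For $y'_0=a$, the matrices
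\[
F_{v_jw_a}(y')=U^{(|w_a|)}(w_ay')\,F_{v_j}(w_ay'),\qquad1\leq j\leq e,
\]
are independent elements of $\mathcal E(y')$, and hence a basis.

Take these matrices as the columns of a tame $r^2\times e$ matrix function $F$. Its left inverse $F^+=(F^*F)^{-1}F^*$ is tame by Remark~\ref{rem:uniform}. The function $U'=(F^+\circ\sigma)\,U^{\oplus r}F$ satisfies $(F\circ\sigma)U'\approx U^{\oplus r}F$. In particular, its determinant is nowhere negligible. So $U'$ is an object and $F:U'\to U^{\oplus r}$ is a monomorphism, which proves the claim.

Apply Fact~\ref{fact:tannaka} to evaluation at $x$. The resulting group acts irreducibly on $\kk^r$, and $\mathcal E(x)\neq0$ is stable under left multiplication by it. By Burnside's theorem, $\mathcal E(x)$ is a nonzero left ideal of $M_r(\kk)$. The trace cannot vanish on such an ideal, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:endproof}

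Let $\widetilde\Phi$ be obtained from $\Phi$ by the change of frame of Lemma~\ref{lem:category}. Its block diagonal part $B=\widetilde\Phi^{ss}$ is a semisimple object.

\begin{prop}\label{prop:ss}
There is a polynomial $T$ such that $\alpha_i(B^{(n)}(x))\geq cn-T$ for every point $x$ and every polynomial $n$.
\end{prop}

\begin{proof}
We denote by $T_0,T_1,\dots$ polynomial numbers that do not depend on $x$ or $n$.

For polynomial $n$, the matrices $B^{(n)}(x)^{\pm1}$ are, up to negligible errors, the block diagonal parts of $\widetilde\Phi^{(n)}(x)^{\pm1}$. So $B$ satisfies condition (b), and condition (c) for polynomial lengths, with some $T_0$ in place of $R$. Moreover, by \eqref{eq:periodic} and Remark~\ref{rem:uniform},
\begin{equation}\label{eq:periodicB}
\ell_i(B^{(q)}(p))\geq cq-1\qquad\text{whenever $q$ is polynomial and }\sigma^qp=p.
\end{equation}

Let $V=\wedge^iB$ and $W=\wedge^2V$. By Lemma~\ref{lem:category} and Facts \ref{fact:chevalley} and~\ref{fact:tannaka}, $W$ is a direct sum of simple objects $U_j$. Fix inclusions $\iota_j$ and projections $\pi_j$. For polynomial $n$ and all $y$,
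\begin{equation}\label{eq:summands}
\begin{aligned}
U_j^{(n)}(y)&\approx\pi_j(\sigma^ny)\,W^{(n)}(y)\,\iota_j(y),\\
W^{(n)}(y)&\approx\sum\nolimits_j\iota_j(\sigma^ny)\,U_j^{(n)}(y)\,\pi_j(y).
\end{aligned}
\end{equation}

Fix $x$ and a polynomial $n\geq1$, and let $w=x_0\cdots x_{n-1}$. Define
\[
H(z)=\frac{W^{(n)}(wz)}{\|W^{(n)}(x)\|}\quad\text{if }z_0=x_n,\qquad H(z)=0\quad\text{otherwise}.
\]
Applying Lemma~\ref{lem:distortion} to $B$, and then taking exterior powers, gives
\begin{equation}\label{eq:H}
\|H\|_\theta\leq e^{T_1},\qquad\|V^{(n)}(wz)\|\leq e^{T_1}\|V^{(n)}(x)\|\quad\text{if }z_0=x_n.
\end{equation}
Since $\|H(\sigma^nx)\|=1$, \eqref{eq:summands} provides a summand $(U,\iota,\pi)$ for which the function $S(z)=\pi(z)H(z)\iota(x)$ satisfies $\|S\|_\theta\leq e^{T_2}$ and $\|S(\sigma^nx)\|\geq e^{-T_2}$. By Lemma~\ref{lem:trace}, there is a word $v$ of length $m\leq T_3$ with
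\[
\big|\tr\big(U^{(m)}(vx)S(vx)\big)\big|\geq e^{-T_3}.
\]
In particular $S(vx)\neq0$, so $wvx$ is admissible. As $x$ begins with $w$, the periodic point $p=(wv)^\infty$ belongs to $X$, and $\dist(p,x)\leq\theta^n$.

On the cylinder $\{y:y_0=x_0\}$, consider
\[
\tau(y)=\tr\big(U^{(m)}(vy)\,\pi(vy)\,H(vy)\,\iota(y)\big).
\]
Its Lipschitz constant is at most $e^{T_4}$, and $|\tau(x)|\geq e^{-T_3}$. By \eqref{eq:theta}, there is $T_5$ such that $|\tau(p)|\geq e^{-T_3}/2$ if $n\geq T_5$. Assume $n\geq T_5$. Since $wvp=p$, \eqref{eq:summands} gives
\[
\tau(p)\approx\tr U^{(n+m)}(p)\,/\,\|W^{(n)}(x)\|.
\]
Over $\kk$, the eigenvalues of $U^{(n+m)}(p)$ are among those of $W^{(n+m)}(p)$. Together with \eqref{eq:H}, this gives
\[
\varrho(W^{(n+m)}(p))\geq e^{-T_6}\|W^{(n)}(x)\|,\qquad
\varrho(V^{(n+m)}(p))\leq e^{T_6}\|V^{(n)}(x)\|.
\]
By \eqref{eq:wedge} and \eqref{eq:periodicB},
\[
\alpha_i(B^{(n)}(x))\geq\ell_i(B^{(n+m)}(p))-3T_6\geq cn-1-3T_6.
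\]
For $n<T_5$ we simply use $\alpha_i\geq0\geq cn-2RT_5$.
\end{proof}

Now apply Lemma~\ref{lem:transfer} to the strings $(\widetilde\Phi(x),\dots,\widetilde\Phi(\sigma^{n-1}x))$, and undo the change of frame. We get a polynomial $T'$ such that, for almost every $\nu$,
\[
\alpha_i(\Phi^{(n)}(x))\geq(c-1/R)\,n-T'\qquad\text{for all }x\text{ and }n.
\]
But $T'_\nu\leq R_\nu^\nu$ for almost every $\nu$. This contradicts the choice of $\Phi_\nu$ and proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:cont}}

The eigenvalues of two $d\times d$ matrices $g,g'$ can be matched with differences at most $4(\|g\|+\|g'\|)^{1-1/d}\|g-g'\|^{1/d}$ \cite[Ch.\,VIII]{Bh}. Products of length $n$ for $\Phi$ and $\Phi'$ differ by at most $ne^{Rn}\delta$, and their eigenvalues have modulus at least $e^{-Rn}$. So for small $\delta$ and $N=|\log\delta|/(6dR)$, we have $|\cc_N(\Phi)-\cc_N(\Phi')|=O(\delta^{1/(2d)})$. The estimate follows from \eqref{eq:rate}. For the remaining $\delta$, use $0\leq\cc\leq2R$.

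For a locally constant rational cocycle, one can compute an admissible $R$, and approximate each $\cc_N$ to any accuracy. So \eqref{eq:rate} also gives the algorithm.\qed

\subsection{The exponent must depend on the dimension}

We now prove Theorem~\ref{thm:sharp}. The idea is to break a tensor product structure one factor at a time, at widely separated scales. Below, $C$ denotes constants depending only on $k$.

Let $t=N^{1/k}$, and let $\eta\in(0,1)$ be a small constant. The space $V=(\RR^2)^{\otimes k}$ has a standard basis $(e_I)$, where $I\subset\{1,\dots,k\}$ lists the factors carrying the second basis vector. Write $e_0=e_\emptyset$ and $e_j=e_{\{j\}}$. Let $E_j$ act on the first $j$ factors as the matrix unit sending $e_j$ to $e_0$, and as the identity on the other factors. Set
\begin{align*}
\mathsf a&=\diag(1,e^{-1})\otimes\diag(1,e^{-2})^{\otimes(k-1)},&
\mathsf b&=\bigotimes_{j=1}^k\diag\big(1,e^{-2^{k-j}}\big),\\
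\mathsf p&=\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes1+\sum_{j=2}^ke^{-t^{j-1}}E_j,&
\mathsf q&=\begin{pmatrix}1&1\\1&1+\eta\end{pmatrix}^{\otimes k}.
\end{align*}
We use these four matrices as letters. The letters $\mathsf b,\mathsf q$ may be followed by $\mathsf b$ or $\mathsf p$, and the letters $\mathsf a,\mathsf p$ by $\mathsf a$ or $\mathsf q$. For large $t$, the cocycle $\Phi(x)=x_0$ is $R$-bunched with $R$ independent of $t$. Since $\mathsf pe_0=e_1$, we have $\|\mathsf a^n\mathsf p\mathsf b^n\|\to0$, whereas $\|\mathsf a^n\|=\|\mathsf b^n\|=1$. By Lemma~\ref{lem:additive}, $\cc(\Phi)=0$.

The two fixed points have gap $1$. Up to cyclic permutation, every other periodic product is a product of blocks $\mathsf qY$, where $Y=\mathsf a^n\mathsf p\mathsf b^m$ and $n,m\geq0$. Put $s=n+m$, and let $r(Y)$ be the sum of the entries of $Y$. All matrices are nonnegative and all entries of $\mathsf q$ are at least $1$. Hence the spectral radius of a product of blocks is at least the product of the $r(Y)$. By \eqref{eq:wedge}, it suffices to find a norm on $\wedge^2V$ for which
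\begin{equation}\label{eq:block}
\|{\wedge^2}(\mathsf qY)\|\leq r(Y)^2\,e^{-(s+2)/(80t)}\qquad\text{whenever }s\leq t^k.
\end{equation}

Let $\tau_j$ be the involution of $V\otimes V$ exchanging the two $j$-th factors. Then $\wedge^2V$ is the orthogonal sum of the subspaces $W_j$, $1\leq j\leq k$, on which $\tau_j=-1$ and $\tau_{j+1}=\dots=\tau_k=1$. The matrices $\mathsf a,\mathsf b,\mathsf q$ preserve each $W_j$. On $W_j$, the norm of $\mathsf q$ is at most $C\eta$ and that of $\mathsf b$ is at most $e^{-2^{k-j}}$. Also $e_0\wedge e_1\in W_1$. Looking at single entries of $Y$ gives
\[
r:=r(Y)\geq e^{-n},\qquad r\geq\exp(-t^{j}-2^{k-j-1}m)\quad(1\leq j<k).
\]
Let $y_{lj}\leq1$ be the norm of the block $W_j\to W_l$ of $\wedge^2Y/r^2$. We have three estimates.
\begin{enumerate}[(i)]
\item \emph{If $l\geq2$, then $y_{lj}\leq Ce^{-s}$.} Outside the rows of $e_0$ and $e_1$, the entries of $Y$ are at most $Ce^{-2n-m}\leq Ce^{-s}r$. The exterior square of the remaining matrix has its image in $W_1$.
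\item \emph{If $j<k$, then $y_{lj}\leq Ce^{2t^j-s/2}$.} The norm of $\wedge^2Y$ on $W_j$ is at most $C\exp(-n-2^{k-j}m)$. Use the two lower bounds on $r$ with exponents $1/2$ and $3/2$.
\item \emph{If $l>j$, then $y_{lj}\leq Ce^{2s-t^{l-1}}$.} Up to an error $Ce^{-t^{l-1}}$, the matrix $\mathsf p$ acts only on the first $l-1$ factors. The tensor square of such a matrix commutes with $\tau_l$. Now use $r\geq e^{-s}$.
\end{enumerate}
Put $h_1=0$ and $h_j=t^{j-1}/10$ for $j\geq2$. We claim that
\[
e^{h_l-h_j}\,y_{lj}\leq Ce^{-s/(80t)}\qquad\text{for }s\leq t^k.
\]
If $l>j$, take the geometric mean of (i) and (iii) with weights $9/10$ and $1/10$. If $2\leq l\leq j$, use (i). If $l=1$ and $s\leq8t^j$, use $y_{lj}\leq1$. If $l=1$ and $s>8t^j$, then $j<k$ and (ii) applies.

So for the norm $\sum_je^{h_j}\|w_j\|$ on $\bigoplus W_j$, we have $\|{\wedge^2}(\mathsf qY)\|\leq C\eta\,r^2e^{-s/(80t)}$. For small $\eta$ this gives \eqref{eq:block}.\qed

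\begin{remark}\label{rem:log}
Take $k=1$ and $\eta=1/e$, and replace the upper left entry of $\mathsf p$ by a small $\delta>0$. Then $r(Y)^2\geq\max(e^{-s},\delta^2)$ and $|\det(\mathsf qY)|=e^{-s-1}$. So all periodic orbits have normalized gap at least $1/(2|\log\delta|+2)$, and by Theorem~\ref{thm:main} this also bounds $\cc$ from below. As $\cc=0$ for $\delta=0$, the function $\cc$ is not H\"older continuous.
\end{remark}

\section{Eigenvalue gaps on a ball in a hyperbolic group}\label{sec:groups}

\subsection{Closing in the group}

We need to close words without losing stable length. The following lemma is in the spirit of the simultaneous Abels--Margulis--Soifer lemma of \cite{KP2}.

\begin{lem}\label{lem:closing}
For every $J$ there is $R_0$ with the following property. For each $\gamma\in\Gamma$ there is $\beta$ with $|\beta|\leq R_0$ such that $|\beta\gamma s|_\infty\geq|\gamma|-R_0$ for all $s$ with $|s|\leq J$.
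\end{lem}

\begin{proof}
Otherwise, let $\gamma_n$ be a counterexample for $R_0=n$. Then $|\gamma_n|>n$, so after extraction $\gamma_n\to\xi$ and $\gamma_n^{-1}\to\xi'$ in $\partial\Gamma$. All orbits in $\partial\Gamma$ are infinite. We can thus choose $\beta$ with $\beta\xi\neq s^{-1}\xi'$ whenever $|s|\leq J$. For $h=\beta\gamma_ns$, the Gromov products $(h\,|\,h^{-1})$ are then bounded. In a hyperbolic group, $|h|_\infty\geq|h|-2(h\,|\,h^{-1})-C$ for a constant $C$ \cite[Ch.\,9]{CDP}. This is a contradiction for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}

Let $R_0\geq2$ be given by Lemma~\ref{lem:closing} for $J=\max_i(\dim{\wedge^2}{\wedge^i}\CC^d)^2$. Enlarge it so that some element of infinite order has length at most $R_0$. If no $\kappa$ works, choose counterexamples $(\Gamma_\nu,F_\nu,R_\nu,\rho_\nu)$ for $\kappa=\nu$. Put $c_\nu=\cc_{R_\nu^\nu}(\rho_\nu)\in[0,2R_\nu]$, and use the language of Section~\ref{sec:sequences}.

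The sequences $(\gamma_\nu)$ of bounded word length form a group $\Gamma_b$, and $\rho$ induces a representation of $\Gamma_b$ on $\kk^d$. Lift a basis adapted to a composition series. After a moderate conjugation, the matrices $\rho(f)$, $f\in F$, are then block upper triangular up to negligible entries. For a word $w=f_1\cdots f_n$, set
\[
B(w)=\rho(f_1)^{ss}\cdots\rho(f_n)^{ss},\qquad V=\wedge^iB,\qquad W=\wedge^2V.
\]
Over $\kk$, the map $B$ defines a semisimple representation of $\Gamma_b$, and so does $W$ by Fact~\ref{fact:chevalley}. The algebra $\mathcal A$ spanned by $W(\Gamma_b)$ is therefore semisimple, and its trace form is nondegenerate. The spans of the words of length at most $j$ increase strictly until they stabilize. So $\mathcal A$ has a basis $W(s_1)=1,\dots,W(s_e)$ with $|s_j|\leq J$.

Each $W(f)W(s_j)$ is, up to a negligible error, a combination of the $W(s_l)$ with moderate coefficients. This holds uniformly in $f$, by Remark~\ref{rem:uniform}. By iteration, $W(w)$ is also such a combination for every word $w$ of polynomial length. The matrix $(\tr W(s_js_l))_{j,l}$ has a moderate inverse. Hence there is a polynomial $T_1$, independent of $w$, such that
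\[
\|W(w)\|\leq e^{T_1}\max_j|\tr W(ws_j)|.
\]
Let $w$ be a geodesic word of polynomial length, and let $\beta$ be given by Lemma~\ref{lem:closing}. Applying the last inequality to $\beta w$, we find $j$ with
\[
\varrho(W(\beta ws_j))\geq e^{-T_2}\|W(w)\|,\qquad\varrho(V(\beta ws_j))\leq e^{T_2}\|V(w)\|,
\]
where $T_2$ is polynomial and independent of $w$. By \eqref{eq:wedge}, Remark~\ref{rem:uniform} and the definition of $c$,
\[
\alpha_i(B(w))\geq\ell_i(\rho(\beta ws_j))-1-3T_2\geq c\,(|w|-R)-1-3T_2.
\]
Apply Lemma~\ref{lem:transfer} to geodesic words and undo the conjugation. We get a polynomial $T'$ such that $\alpha_i(\rho(\gamma))\geq(c-1/R)|\gamma|-T'$ for all $\gamma$. This contradicts the choice of the counterexamples.

For the last assertion, use the inequality with $N^{1/\kappa}$ in place of $R$. Conversely, \eqref{eq:anosov} implies $\cc_N(\rho)\geq c$ for all $N$.\qed

\section{Properties (D) and (U) for semigroups}\label{sec:semigroups}

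\subsection{Terminology}

Let $\Lambda$ be an infinite semigroup with a finite generating set, and let $\Lambda^e$ be $\Lambda$ with an identity adjoined if necessary. A word is \emph{geodesic} if it is a shortest expression of its product. We recall two definitions from \cite[\S\,5]{KP}.
\begin{itemize}
\item[(D)] There is $K\geq 1$ such that every element lies within distance $K$, in the Cayley graph, of a prefix of an infinite word whose subwords of any length $n$ represent elements of length at least $n/K-K$.
\item[(U)] There are a finite set $S\subset\Lambda^e$ and $K\geq1$ such that $\max_{s\in S}|s\gamma|_\infty\geq|\gamma|/K-K$ for all $\gamma$.
\end{itemize}

Let $\rho$ be $P_i$-Anosov. Passing to $\wedge^i\rho$ and rescaling, we assume that $i=1$ and $|\det\rho|=1$. We call the representation space $V$ and omit $\rho$ from the notation. For suitable $c>0$ and $M,T\geq1$, the generators and their inverse matrices have norm at most $e^M$, and
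\begin{equation}\label{eq:semi}
c\,|\gamma|-T\leq\alpha(\gamma)\leq2M|\gamma|.
\end{equation}
Subwords of geodesic words are geodesic. So Lemma~\ref{lem:additive} gives $D$ with
\begin{equation}\label{eq:semiadd}
\|vw\|\geq e^{-D}\|v\|\,\|w\|\qquad\text{whenever the word $vw$ is geodesic}.
\end{equation}
For $\alpha(g)>0$, let $\Xi(g)\in\mathbb P(V)$ be the major axis of the image of the unit ball. We use the standard estimates \cite[App.\,A]{BPS}, for the distance given by the sine of the angle:
\begin{equation}\label{eq:Xi}
\dist(\Xi(gh),\Xi(g))\leq\bol(h)e^{-\alpha(g)},\qquad\dist(\Xi(hg),h\,\Xi(g))\leq\bol(h)e^{-\alpha(g)}.
\end{equation}

\subsection{Closing in the semigroup}

\begin{lem}\label{lem:semiclose}
Suppose $|\gamma_n|\to\infty$ and $\gamma_n/\|\gamma_n\|\to u\otimes\phi$, where $u\in V$ and $\phi\in V^*$. Then $\phi(su)\neq0$ for some $s\in\Lambda^e$.
\end{lem}

\begin{proof}
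Suppose not. The span $E$ of $\Lambda^eu$ is then an invariant subspace contained in $\ker\phi$. Choose geodesic words for the $\gamma_n$. After extraction, their prefix $p_k$ and suffix $q_k$ of each length $k$ are eventually independent of $n$. By \eqref{eq:Xi}, $\Xi(p_k)\to[u]$. Cut off $p_k$ or $q_k$ from $\gamma_n$ and pass to the limit in \eqref{eq:semiadd}. Since $p_k^{-1}u\in E$ and $\phi q_k^{-1}$ vanishes on $E$, we get
\begin{equation}\label{eq:pq}
\|p_k|_E\|\geq e^{-D}\|p_k\|,\qquad\|q_k|_{V/E}\|\geq e^{-D}\|q_k\|.
\end{equation}

Fix $s\in\Lambda^e$. For large $l$, \eqref{eq:Xi} and \eqref{eq:pq} show that $\Xi(q_ls)$ is at distance at least $e^{-D}/2$ from $\mathbb P(E)$. On the other hand, $\Xi(q_lsp_k)\to[q_lsu]\in\mathbb P(E)$ as $k\to\infty$. So by \eqref{eq:Xi}, the numbers $a_k=\alpha(q_lsp_k)$ satisfy
\[
\sum_{k\geq0}e^{-a_k}\geq e^{-D-2M}/2.
\]
For $k<k'$, the matrix $(q_lsp_k)^{-1}(q_lsp_{k'})$ is the image of a geodesic word of length $k'-k$. Hence \eqref{eq:semi} gives
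\[
c\,(k'-k)-T\leq2M\big(|q_lsp_k|+|q_lsp_{k'}|\big)\leq\frac{2M}{c}\,(a_k+a_{k'}+2T).
\]
Thus $a_k$ grows linearly away from an index where it takes its minimum $a$, and $\sum e^{-a_k}=O((1+a)e^{-a})$. It follows that $a$ is bounded independently of $s$ and $l$. In other words, there is a finite set $\mathcal K\subset\Lambda^e$ such that
\begin{equation}\label{eq:K}
\text{for every $s$ and every large $l$,}\quad q_lsp_{k}\in\mathcal K\quad\text{for some }k=k(s,l).
\end{equation}

Since $\alpha(q_l)\to\infty$, we have $k(s,l)\to\infty$ as $l\to\infty$. Comparing $s$ with the identity $e$ gives the matrix relation $sp_{k(s,l)}\in p_{k(e,l)}\mathcal K^{-1}\mathcal K$. Applying $\Xi$ and letting $l\to\infty$, we find $s[u]=[u]$. So $E$ is a line, and $\chi(s)=\log\|s|_E\|$ is additive.

By \eqref{eq:pq}, $\chi(p_k)$ is within $D$ of $\log\|p_k\|$. Also $\log\|g\|\geq\alpha(g)/2$ when $|\det g|=1$. With \eqref{eq:semiadd}, this gives
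\[
\chi(p_{k'})-\chi(p_k)\geq c\,(k'-k)/2-O(1)\qquad(k\leq k').
\]
If $|\chi(s)|\leq M$, then \eqref{eq:K} therefore bounds $|k(s,l)-k(e,l)|$ uniformly. For any finite set of such $s$, take a common large $l$. The relation $s\in q_l^{-1}\mathcal Kp_{k(s,l)}^{-1}$ leaves a bounded number of possible matrices. Since $\rho$ is finite-to-one, only finitely many $s$ satisfy $|\chi(s)|\leq M$.

However, $\chi(p_k)\to+\infty$, and so $\chi(q_k)\to-\infty$ by \eqref{eq:K}. For large $k$ and $n$, slide a window of length $k$ along $\gamma_n$ from $p_k$ to $q_k$. At each step $\chi$ changes by at most $2M$. So some window $s$ has $|\chi(s)|\leq M$ and $|s|=k$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:semigroups}}

(1) Let $L=L(M+1,T+1,c/2)$. Every homomorphism close to $\rho$ satisfies $\alpha\geq cn-T-1$ on the finitely many geodesic words of length $n\leq L$. Apply Proposition~\ref{prop:local} to each geodesic word.

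(2) By \eqref{eq:semi}, every limit of $\gamma_n/\|\gamma_n\|$ with $|\gamma_n|\to\infty$ has rank one. So by Lemma~\ref{lem:semiclose} and compactness, there are a finite set $S\subset\Lambda^e$ and $C>0$ such that every long enough $\gamma$ satisfies $\|\gamma s\gamma\|\geq e^{-C}\|\gamma\|^2$ for some $s\in S$.

Choose geodesic words for $\gamma$ and $s$. For any suffix $q$ and prefix $p$ of $\gamma$, \eqref{eq:semiadd} gives $\|qsp\|\geq e^{-C-2D}\|q\|\,\|p\|$. Hence $\alpha(qsp)\geq\alpha(q)+\alpha(p)-O(1)$. So every subword of $(\gamma s)^\infty$ of length $n\leq|\gamma|$ satisfies $\alpha\geq cn-T'$, with $T'$ independent of $\gamma$.

If $|\gamma|\geq L(M,T',c/2)$, Proposition~\ref{prop:local} gives $\alpha\geq cn/2-T'$ for subwords of all lengths $n$. By \eqref{eq:semi}, these subwords represent elements of length at least $(cn/2-T')/(2M)$. Thus $(\gamma s)^\infty$ is an infinite word as required in (D), with $\gamma$ as a prefix. Moreover $|s\gamma|_\infty=|\gamma s|_\infty\geq c|\gamma|/(4M)$, as required in (U). The finitely many short elements are absorbed into the constants.

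(3) If $\rho$ is Anosov, then (U) holds by (2), and the eigenvalue gap follows by applying \eqref{eq:anosov} to powers. Conversely, assume (U) and the eigenvalue gap. By \cite[\S\,5.6]{KP}, these imply that a homomorphism with reductive Zariski closure is Anosov. This applies to the semisimplification of $\rho$, which has the same eigenvalues and is a limit of conjugates of $\rho$. By (1), $\rho$ is Anosov.\qed

\section{Reductive target groups}\label{sec:reductive}

Let $G$ be a noncompact real reductive linear algebraic group, with Cartan projection $\mu$ and Jordan projection $\lambda$, and let $\Theta$ be a nonempty set of simple restricted roots. There is a linear representation $\tau$ of $G$ such that
\[
\alpha_1(\tau(g))=\min_{\beta\in\Theta}\beta(\mu(g)),\qquad\ell_1(\tau(g))=\min_{\beta\in\Theta}\beta(\lambda(g))
\]
for all $g\in G$; see \cite[\S\,3]{GGKW} and \cite[\S\,6.1]{KP}. Composing with $\tau$ gives the following.

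\begin{cor}
Replace $\alpha_i$ and $\ell_i$ by these two minima, and measure norms and bunching through $\tau$. Then Theorems \ref{thm:main}, \ref{thm:groups} and~\ref{thm:semigroups} hold for cocycles and homomorphisms with values in $G$, with $\kappa$ depending only on $G$.
\end{cor}

\begin{thebibliography}{GGKW}

\bibitem[AMS]{AMS}
\textsc{H. Abels, G. A. Margulis, G. A. Soifer}, \textit{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[Ba]{Ba}
\textsc{L. Backes}, \textit{From a gap in the Lyapunov spectrum to dominated splittings}, arXiv:2609.28384.

\bibitem[Be]{Be}
\textsc{Y. Benoist}, \textit{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem[Bh]{Bh}
\textsc{R. Bhatia}, \textit{Matrix analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem[Bo]{Bo}
\textsc{J. Bochi}, \textit{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

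\bibitem[BGa]{BGa}
\textsc{J. Bochi, E. Garibaldi}, \textit{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. 6 (2019), 947--1004.

\bibitem[BGo]{BGo}
\textsc{J. Bochi, N. Gourmelon}, \textit{Some characterizations of domination}, Math. Z. 263 (2009), 221--231.

\bibitem[BM]{BM}
\textsc{J. Bochi, I. D. Morris}, \textit{Continuity properties of the lower spectral radius}, Proc. Lond. Math. Soc. 110 (2015), 477--509.

\bibitem[BPS]{BPS}
\textsc{J. Bochi, R. Potrie, A. Sambarino}, \textit{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem[BF]{BF}
\textsc{E. Breuillard, K. Fujiwara}, \textit{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem[Ch]{Ch}
\textsc{C. Chevalley}, \textit{Th\'eorie des groupes de Lie, III}, Hermann, Paris, 1955.

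\bibitem[CDP]{CDP}
\textsc{M. Coornaert, T. Delzant, A. Papadopoulos}, \textit{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Mathematics 1441, Springer, 1990.

\bibitem[DM]{DM}
\textsc{P. Deligne, J. S. Milne}, \textit{Tannakian categories}, in Lecture Notes in Mathematics 900, Springer, 1982, 101--228.

\bibitem[DG]{DG}
\textsc{J. DeWitt, A. Gogolev}, \textit{Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms}, Geom. Funct. Anal. 34 (2024).

\bibitem[GS]{GS}
\textsc{M. Goldstein, W. Schlag}, \textit{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001), 155--203.

\bibitem[GGKW]{GGKW}
\textsc{F. Gu\'eritaud, O. Guichard, F. Kassel, A. Wienhard}, \textit{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

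\bibitem[KLP1]{KLP1}
\textsc{M. Kapovich, B. Leeb, J. Porti}, \textit{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem[KLP2]{KLP2}
\textsc{M. Kapovich, B. Leeb, J. Porti}, \textit{Morse actions of discrete groups on symmetric spaces: local-to-global principle}, arXiv:2301.04562.

\bibitem[KP]{KP}
\textsc{F. Kassel, R. Potrie}, \textit{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. 18 (2022), 161--208; arXiv:2002.07015.

\bibitem[KP2]{KP2}
\textsc{F. Kassel, R. Potrie}, \textit{A simultaneous Abels--Margulis--Soifer lemma}, arXiv:2508.08111.

\bibitem[Pa]{Pa}
\textsc{K. Park}, \textit{Construction and applications of proximal maps for typical cocycles}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem[Ri]{Ri}
\textsc{J. M. Riestenberg}, \textit{A quantified local-to-global principle for Morse quasigeodesics}, arXiv:2101.07162.

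\bibitem[Ve]{Ve}
\textsc{R. Velozo Ruiz}, \textit{Characterization of uniform hyperbolicity for fibre-bunched cocycles}, Dyn. Syst. 35 (2020), 124--139.

\end{thebibliography}
\end{document}
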